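\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\s}{{\mathbb S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\av}{{\mathsf E}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp spectral bounds for the index of biharmonic maps in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biharmonic maps, index, Clifford torus, isoparametric hypersurfaces}
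\subjclass{58E20, 53C42}

\begin{abstract}
A harmonic map of constant energy density into the hypersphere of radius $1/\sqrt2$ is biharmonic in the unit sphere. We bound its index from below and from above by counting eigenvalues of the Laplacian, and show that both spectral thresholds are optimal. We then prove the conjecture of Loubeau and Oniciuc that the generalised Clifford torus has index one. The same holds for all minimal isoparametric hypersurfaces and their minimal products, but not for all embedded minimal hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

The harmonic maps of Eells and Sampson~\cite{ES} are those whose tension field $\tau(\phi)=\tr\nabla d\phi$ vanishes. The failure of a map to be harmonic is therefore measured by its {\em bienergy}
$$E^2(\phi)=\frac12\int_M|\tau(\phi)|^2 ,$$
whose critical points are the {\em biharmonic maps}. Jiang~\cite{Jia} computed the first two variations of $E^2$. At a critical point, the Hessian has the form $(I(V),V)$, where $I$ is a self-adjoint elliptic operator of order four.

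\begin{definition}
The {\em index} of a biharmonic map on a compact manifold is the number of negative eigenvalues of $I$, and its {\em nullity} is $\dim\ker I$.
\end{definition}

Throughout, $M$ is compact, connected and without boundary, $\Delta\geq0$ is its Laplacian, and $u:M\to\s^n\subset\R^{n+1}$ is a harmonic map such that $m=|du|^2$ is a positive constant. Equivalently, $\Delta u=mu$. The main case is that of a minimal isometric immersion, for which $m=\dim M$. Loubeau and Oniciuc~\cite{LO1} showed that
$$\phi=\tfrac1{\sqrt2}(u,1):M\to\s^{n+1}$$
is biharmonic and not harmonic, and raised the problem of finding its index. For an interval $S$, let $\E_S$ be the sum of the eigenspaces $\E_\lambda$ of $\Delta$ with $\lambda\in S$, and put $N_S=\dim\E_S$.

\begin{theorem}\cite{LO1}\label{thLO}
If $u$ is a minimal isometric immersion, then
$$\ind(\phi)\geq N_{[0,\sqrt{m^2+1}-1)}\geq1 .$$
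If $u$ is a totally geodesic inclusion of spheres, the index is $1$.
\end{theorem}

In~\cite{LO1} it is $u/\sqrt2$ that is isometric, so the eigenvalues there are twice ours. This homothety changes neither index nor nullity. That article ends with the conjecture that the generalised Clifford torus $\s^l\times\s^l\to\s^{2l+2}$ also has index one. Montaldo, Oniciuc and Ratto settled the flat case by Fourier analysis:

\begin{theorem}\cite{MOR2}\label{thMOR}
For $l=1$, the index is $1$ and the nullity is $11$.
\end{theorem}

To our knowledge, the cases $l\geq2$ have remained open. Instability for general $u$, and estimates for the Hopf map, are in~\cite{LO2}, while exact values for maps from circles and flat tori to $\s^2$ are in~\cite{MOR1}. For the ordinary energy, the index has been compared with the small eigenvalues of $\Delta$ by Karpukhin~\cite{Kar} and Gianocca~\cite{Gia}.

We shall prove, for every $u$ as above, that
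$$N_{[0,m]}-(n+1)-n_0+i_0\ \leq\ \ind(\phi)\ \leq\ N_{[0,cm)}+(n+1)N_{(0,m)},$$
where, here and in the sequel,
$$c=\frac{1+\sqrt{17}}4=1.2807\dots$$
The integers $n_0,i_0\geq0$ are defined in Section~\ref{slow}, and $n_0=0$ for immersions. Both bounds are attained, and neither of the thresholds $m$ and $cm$ can be improved. The lower bound is always at least $N_{[0,m)}$, so it strengthens Theorem~\ref{thLO}. We then prove the conjecture for all $l$, as a case of Theorem~\ref{thmain} on products of spheres and isoparametric hypersurfaces.

Rather than splitting the pull-back bundle into normal, tangent and vertical parts, as in~\cite{LO1}, we regard a variation as a single function $M\to\R^{n+1}$. There are then three steps:
\begin{enumerate}
\item An auxiliary elliptic system produces negative directions, which are counted by its Fredholm index.
\item Completing a square in the Hessian yields the upper bound and a spectral criterion for index one.
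\item An eigenvalue estimate shows that isoparametric hypersurfaces satisfy this criterion.
\end{enumerate}

\section{The second variation}

We normalise the measure of $M$ to have mass one, and denote the $L^2$ product and norm by $(\cdot,\cdot)$ and $\|\cdot\|$. The component of $f$ in $\E_\lambda$ is $f_\lambda$. For $a\in\R^{n+1}$ put $u_a=\langle u,a\rangle$, and let $U\subset\E_m$ be the space of these coordinate functions.

Decompose a function $F:M\to\R^{n+1}$ as
$$F=fu+W,\qquad f=\langle F,u\rangle,\qquad W\in C(u^{-1}T\s^n).$$
The sections of $\phi^{-1}T\s^{n+1}$ are exactly the fields $V=\frac1{\sqrt2}(F,-f)$, and we set $Q(F)=2(I(V),V)$. A constant $F$ corresponds to an infinitesimal rotation of $\s^{n+1}$, so it lies in the kernel of $Q$.

Let $L=\Delta-m$, acting componentwise, and define
$$Df=du(\grad f),\qquad \delta F=\delta W=\Div(du^*F),$$
so that $(Df,F)=-(f,\delta F)$. The equation $Lu=0$ gives the first of the following formulas, and the second is its adjoint:
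\begin{equation}\label{basic}
L(fu)=(\Delta f)u-2Df,\qquad \langle LF,u\rangle=\Delta f+2\delta F .
\end{equation}
The function $s=\langle dF,du\rangle=\delta F+mf$ therefore satisfies
\begin{equation}\label{eqs}
2s=\langle LF,u\rangle+(2m-\Delta)f=\langle\Delta F,u\rangle-Lf .
\end{equation}
The Jacobi operator of $u$, that is the linearisation of $-\tau(u)=\Delta u-|du|^2u$, is $JW=LW-2(\delta W)u$.

\begin{proposition}
For every $F$:
\begin{equation}\label{Q0}
Q(F)=2\|\Delta f+\delta W\|^2+\|JW-2Df\|^2+m(JW,W)-2m^2\|f\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $u_t=(u+tW)/|u+tW|$, $\alpha=\frac\pi4+tf$ and $\phi_t=(\sin\alpha\,u_t,\cos\alpha)$. The variation field of $\phi_t$ is $V$. Projecting $-\Delta\phi_t$ onto the tangent space of the sphere gives
$$|\tau(\phi_t)|^2=\big(\Delta\alpha+\tfrac12\sin2\alpha\,|du_t|^2\big)^2+\big|\sin\alpha\,\tau(u_t)+2\cos\alpha\,du_t(\grad\alpha)\big|^2 .$$
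We have $\tau(u_t)=-tJW+O(t^2)$ and $|du_t|^2=m+2t\,\delta W+t^2q+O(t^3)$, where $\int_Mq=(JW,W)$. Thus the coefficient of $t^2$ in $|\tau(\phi_t)|^2$ is
$$(\Delta f+\delta W)^2+\tfrac m2q-m^2f^2+\tfrac12|JW-2Df|^2 ,$$
and its integral is $(I(V),V)$.
\end{proof}

On each of the three sub-bundles used in~\cite{LO1}, Equation~\eqref{Q0} reduces to the formula found there. We need two other expressions for it. Write $B(X,Y)=(\Delta LX,Y)$ and $B(X)=B(X,X)$, for scalar or vector valued functions.

\begin{proposition}\label{propQ}
For every $F$:
\begin{equation}\label{Q1}
Q(F)=B(F)+B(f)-2\|s\|^2 .
\end{equation}
Moreover, let $v$ be the solution of $\Delta v=-\delta W$ of mean zero, and put $Z=W+2vu$. Then
\begin{equation}\label{Q2}
Q(F)=\sum_\lambda q_\lambda+\|JW-2Df\|^2+m(LZ,Z),
\end{equation}
where
$$q_\lambda=2\lambda^2\|f_\lambda-v_\lambda\|^2+4m\lambda\|v_\lambda\|^2-2m^2\|f_\lambda\|^2 .$$
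As a form in $(f_\lambda,v_\lambda)$, $q_\lambda$ is non-negative for $\lambda\geq cm$ and positive definite for $\lambda>cm$.
\end{proposition}

\begin{proof}
By~\eqref{basic}, $LF=(JW-2Df)+(\Delta f+2\delta W)u$, the two terms being orthogonal, and
$$(LF,F)=(JW,W)+4(f,\delta W)+(\Delta f,f).$$
Since $B(F)=\|LF\|^2+m(LF,F)$, expanding the right-hand side of~\eqref{Q1} gives~\eqref{Q0}.

Applied to $Z$, the last display reads $(LZ,Z)=(JW,W)-4(\Delta v,v)$. Substituting this and $\Delta f+\delta W=\Delta(f-v)$ in~\eqref{Q0} gives~\eqref{Q2}. Finally, the matrix of $q_\lambda/2$ is
$$\begin{pmatrix}\lambda^2-m^2&-\lambda^2\\-\lambda^2&\lambda^2+2m\lambda\end{pmatrix}.$$
Its determinant is $m\lambda(2\lambda^2-m\lambda-2m^2)$, whose positive root is $cm$.
\end{proof}

\section{The lower bound}\label{slow}

The form $B$ is negative on $\E_{(0,m)}$, but $F$ and $f$ cannot be chosen independently in~\eqref{Q1}. The next identity removes this obstacle.

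\begin{proposition}\label{propid}
Let $Z,G:M\to\R^{n+1}$ and $h,k:M\to\R$ satisfy
\begin{equation}\label{sys}
LZ=2Dh,\qquad \langle Z+G,u\rangle+2h+k=0 .
\end{equation}
Then, for $F=Z+G+hu$:
\begin{equation}\label{Q3}
Q(F)=B(G)+B(k)-m(LZ,Z)-2\|s-\Delta h\|^2 .
\end{equation}
If $G=0$, then $2(s-\Delta h)=\Delta k-2m(h+k)$.
\end{proposition}

\begin{proof}
Put $F'=Z+hu$. Then $G=F-F'$, $k=-f-h$ and, by~\eqref{basic}, $LF'=(\Delta h)u$. From~\eqref{eqs}:
$$B(F',F)-B(h,f)=(\Delta h,\langle\Delta F,u\rangle-Lf)=2(\Delta h,s).$$
Also $(LZ,Z)=(LF',F')-(\Delta h,h)$, so that
$$B(F')+B(h)=2\|\Delta h\|^2+m(LZ,Z).$$
Consequently,
$$B(G)+B(k)=B(F)+B(f)-4(\Delta h,s)+2\|\Delta h\|^2+m(LZ,Z),$$
and~\eqref{Q3} follows from~\eqref{Q1}. When $G=0$, Equation~\eqref{eqs} becomes $2s=\Delta h-(2m-\Delta)(h+k)$.
\end{proof}

\begin{definition}
Let $n_0=\dim\{f\in\E_m:Df=0\}$, which is zero if $u$ is an immersion. Let $i_0$ be the index of $(JW,W)$ on the sections with $\delta W=0$, that is on the variations of $u$ preserving the energy density to first order.
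\end{definition}

\begin{theorem}\label{thlow}
The index of $\phi$ is at least $N_{[0,m]}-(n+1)-n_0+i_0$.
\end{theorem}

\begin{proof}
Let $G$ range over ${\mathcal G}=\E_{(0,m)}\otimes\R^{n+1}$ and $k$ over $\E_{[0,m]}$. Eliminating $h$, the solutions of~\eqref{sys} form the kernel of
$$T(Z,G,k)=LZ+D\big(\langle Z+G,u\rangle+k\big).$$
As an operator $H^2\oplus{\mathcal G}\oplus\E_{[0,m]}\to L^2$, $T$ is a compact perturbation of $(Z,G,k)\mapsto LZ$. It is therefore Fredholm of index $\dim{\mathcal G}+N_{[0,m]}$, and its kernel is smooth by elliptic regularity. Put
$${\mathcal K}=\{X:M\to\R^{n+1}\ :\ LX=0,\ \langle X,u\rangle\text{ is constant}\}.$$
By~\eqref{basic}, $\delta X=0$ on $\mathcal K$, so $\mathcal K$ is orthogonal to the range of $T$. Hence
$$\dim\ker T\geq(n+1)N_{(0,m)}+N_{[0,m]}+\dim{\mathcal K}.$$

Choose an $i_0$-dimensional space of sections $W$ with $\delta W=0$ on which $(LW,W)=(JW,W)$ is negative definite. Extend it to a maximal negative definite subspace $\mathcal N$ for $(L\cdot,\cdot)$ in $C^\infty(M,\R^{n+1})$. Then $\dim{\mathcal N}\leq(n+1)N_{[0,m)}$. By maximality, $(LZ,Z)\geq0$ whenever $LZ\perp{\mathcal N}$. In case of equality, the Cauchy--Schwarz inequality shows that $LZ$ is also orthogonal to the $L$-orthogonal complement of $\mathcal N$, so $LZ=0$.

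Let ${\mathcal Z}\subset\ker T$ be defined by $LZ\perp{\mathcal N}$. Of these conditions, $i_0$ are automatic, because $(LZ,W)=-2(h,\delta W)$. Thus
$$\dim{\mathcal Z}\geq N_{[0,m]}-(n+1)+i_0+\dim{\mathcal K}.$$
On $\mathcal Z$, all four terms of~\eqref{Q3} are non-positive. If $Q(F)=0$, then $G=0$, $LZ=0$, $Dh=0$, $k=k_0+k_m$ and $\Delta k=2m(h+k)$. It follows that $h=-k_0-\frac12k_m$, so $Dk_m=0$ and $\langle Z,u\rangle=k_0$. Such triples are determined by $Z\in\mathcal K$ and $k_m\in\E_m\cap\ker D$, and so lie in a subspace of $\mathcal Z$ of dimension at most $\dim{\mathcal K}+n_0$. On a complement, $Q(F)$ is negative definite and, in particular, $(Z,G,k)\mapsto F$ is injective.
\end{proof}

\begin{corollary}\label{cornec}
The index of $\phi$ is at least $N_{[0,m)}$. If $u$ is a minimal isometric immersion and $\phi$ has index one, then the first non-zero eigenvalue of $M$ is $m$ and $\E_m=U$.
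\end{corollary}

\begin{proof}
The constant sections orthogonal to the linear span of $u(M)$ show that $i_0\geq n+1-\dim U$. Therefore
$$\ind(\phi)\geq N_{[0,m)}+(\dim\E_m-\dim U-n_0).$$
The bracket is non-negative, since $\langle Du_a,a\rangle=|\grad u_a|^2$ implies $U\cap\ker D=0$.
\end{proof}

\begin{example}[Multiple circles]
For the $k$-fold isometric covering of $\s^1$, the eigenvalues are $j^2/k^2$, $j\in{\mathbb Z}$, and Theorem~\ref{thlow} gives $2k-1$. This is the exact index, by~\cite{MOR1}. Taking $k$ large shows that $[0,m]$ cannot be replaced by $[0,(1+\varepsilon)m]$ for any $\varepsilon>0$.
\end{example}

\begin{example}[Lawson surfaces]\label{exLaw}
The embedded minimal surface $\xi_{\gamma,1}\subset\s^3$ of genus $\gamma$ has first eigenvalue $2$ (\cite{CS}). We show that, nevertheless, $\ind(\phi)\geq2$ for all large $\gamma$.

By its construction~\cite{Law}, $\xi_{\gamma,1}$ contains the great circles joining $2\gamma+2$ equally spaced points of $\{x_3=x_4=0\}$ to $e_3$ and to $e_4$. It is invariant under the rotations by $2\pi/(\gamma+1)$ in $(x_1,x_2)$ and by $\pi$ in $(x_3,x_4)$, and its area is less than $8\pi$ (\cite{Kus}). By the monotonicity formula, a varifold limit as $\gamma\to\infty$ has density at least one on the spheres $\{x_3=0\}$ and $\{x_4=0\}$. So the surfaces converge to the sum of these two spheres.

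Put $w=|x_3|-|x_4|$ and $P=x_3^2-x_4^2=\langle Au,u\rangle$. By symmetry, $P\perp U$. We have
$$|\grad w|\leq|e_3^T|+|e_4^T|,\qquad \Delta P=4P-2|e_3^T|^2+2|e_4^T|^2 ,$$
where $T$ denotes the tangential part. Varifold convergence then shows that $\|\Delta P\|$ is bounded and
$$\int w\to0,\qquad \limsup\big(\|\grad w\|^2-2\|w\|^2\big)\leq0,\qquad (w,\Delta P)\to\int_0^1z(6z^2-2)\,dz=\frac12 .$$

Suppose that the index is one along a sequence $\gamma\to\infty$. Then $\E_{[0,2]}=\R\oplus U$ by Corollary~\ref{cornec}, so $\sum_{\lambda>2}(\lambda-2)\|w_\lambda\|^2\to0$. The projection $k_*$ of $w$ onto $\E_{(2,3]}$ thus satisfies $\|w-k_*\|\to0$, $\|Lk_*\|\to0$ and
$$B(k_*)\to0,\qquad ((\Delta-4)k_*,\Delta P)\to-1 .$$
Repeat the proof of Theorem~\ref{thlow}, where now $G=0$, allowing $k=k'+tk_*$ with $k'\in\E_{[0,2]}$ and $t\in\R$. This gives $\dim{\mathcal Z}\geq\dim{\mathcal K}+2$. Since $(h,\Delta P)=2(Dh,Au)=(LZ,Au)=0$, Proposition~\ref{propid} yields, on $\mathcal Z$,
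$$Q(F)\leq t^2\Big(B(k_*)-\frac{((\Delta-4)k_*,\Delta P)^2}{2\|\Delta P\|^2}\Big).$$
For large $\gamma$ this is negative unless $t=0$. So the null directions are the same as before, and the index is at least two, a contradiction.
\end{example}

\section{The upper bound}

In this section, $v$ and $Z$ are those of Proposition~\ref{propQ}. For a constant $F=a$, they are $v=u_a$ and $Z=a+u_au$.

\begin{theorem}\label{thup}
The index of $\phi$ is at most $N_{[0,cm)}+(n+1)N_{(0,m)}$.
\end{theorem}

\begin{proof}
Take a subspace on which $Q$ is negative definite. The endomorphism $a\mapsto\int_M(a+u_au)$ is positive definite, and constants are in the kernel of $Q$. Adding to each $F$ a constant depending linearly on it, we may therefore assume that $\int_MZ=0$ on the subspace. If, in addition, $f\perp\E_{[0,cm)}$ and the components of $Z$ are orthogonal to $\E_{(0,m)}$, then $Q(F)\geq0$ by~\eqref{Q2}, so $F=0$.
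\end{proof}

\begin{example}[Equilateral torus]\label{exeq}
Consider the minimal torus $u=\frac1{\sqrt3}(e^{ix_1},e^{ix_2},e^{ix_3})$, $x_1+x_2+x_3=0$, in $\s^5$. Its first eigenvalues are $0$, $2$ (six times) and $6$, so the upper bound is $7$. Every $f\in\E_0\oplus\E_2$ is a quadratic form $\langle Au,u\rangle$, and~\eqref{eqs} and~\eqref{Q1} give $Q(Au)=-\frac12\|(4-\Delta)f\|^2$. The index is thus exactly $7$.
\end{example}

\begin{example}[Flat tori of large dimension]\label{exflat}
We show that $c$ cannot be replaced by any $t\in(1,c)$. Give $\R^r/2\pi{\mathbb Z}^r$ the flat metric with $|dx_j|=1$ and $\langle dx_j,dx_k\rangle=1-\frac t2$ for $j\neq k$. Let $u=r^{-1/2}(e^{ix_1},\dots,e^{ix_r})$, so $m=1$. The eigenvalues are
$$\tfrac t2\sum k_j^2+(1-\tfrac t2)\Big(\sum k_j\Big)^2,\qquad k\in{\mathbb Z}^r,$$
whence $N_{(0,1)}=0$ and $N_{[0,t)}=2r+1$.

The functions $\cos(x_j-x_k)$ and $\sin(x_j-x_k)$, $j<k$, span a subspace of $\E_t$ of dimension $r(r-1)$. Each $q$ in it satisfies $\|Dq\|^2=\frac{t^2}{2r}\|q\|^2$ and can be written $\langle Au,u\rangle$, with $A$ linear in $q$. Take $F=(1-b)Au+bqu$, where $b=\frac{2-t}{2+t}$. Then $f=q$, $LF=b(tqu-2Dq)$ and $2s=(2-t+bt)q$, so by~\eqref{Q1}:
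\begin{align*}
\frac{Q(F)}{\|q\|^2}&=b^2\Big(t^2+t+\frac{2t^2}r\Big)+t(t-1)-\frac12(2-t+bt)^2\\
&=\frac{2(2t^2-t-2)}{t+2}+\frac{2b^2t^2}r .
\end{align*}
For large $r$ this is negative, and the index is at least $r(r-1)>2r+1$.
\end{example}

To reach index one, the coordinate functions must be removed from the count. Example~\ref{exeq} shows that this requires a further hypothesis.

\begin{definition}\label{defadm}
A minimal isometric immersion $u:M^m\to\s^n$ is {\em admissible} if:
\begin{enumerate}
\item[(a)] every eigenfunction orthogonal to $\R\oplus U$ has eigenvalue greater than $\max(cm,n+1)$;
\item[(b)] $\int_Mu_au_b=\frac{\langle a,b\rangle}{n+1}$ and $u_au_b\perp U$, for all $a,b\in\R^{n+1}$.
\end{enumerate}
\end{definition}

The identity of $\s^m$ is admissible, since its second non-zero eigenvalue is $2(m+1)$. Recall that the {\em minimal product} of minimal immersions $u_i:M_i^{m_i}\to\s^{n_i}$, $1\leq i\leq r$, is
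$$u=\big(\sqrt{m_1/m}\,u_1,\dots,\sqrt{m_r/m}\,u_r\big):M_1\times\dots\times M_r\to\s^n,$$
with the induced metric, where $m=\sum m_i$ and $n+1=\sum(n_i+1)$. We allow $r=1$.

\begin{theorem}\label{thcrit}
If $u$ is a minimal product of admissible immersions, then $\phi$ has index one. The kernel of $Q$ consists of the functions $a+Au$, where $a$ is a constant vector and $A$ is a constant matrix with $\langle Au,u\rangle\equiv0$.
\end{theorem}

\begin{proof}
The eigenvalues of $M$ are the sums $m\sum\lambda_i/m_i$, where $\lambda_i$ is an eigenvalue of $M_i$. Since $c<2$, we have $\E_{[0,cm]}=\R\oplus U$.

Polarising~\eqref{Q0} gives $Q(u,F)=-2m^2\int_Mf$. So $Q(u)<0$, and the $Q$-orthogonal complement of $u$, which contains the kernel, is given by $\int_Mf=0$. Take $F$ in this complement and subtract a constant from it so that $v_m=0$. Then $q_0=q_m=0$, and the other $q_\lambda$ in~\eqref{Q2} are positive definite. Furthermore, the tangential part $a^T=Du_a$ of any constant vector satisfies
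\begin{equation}\label{orth}
(Z,a^T)=-(\delta W,u_a)=m(v,u_a)=0 .
\end{equation}

We claim that $(LZ,Z)\geq0$, with equality only if $LZ=0$. Fix $i$, put $p=m_i/(n_i+1)<1$ and write the component of $Z$ in $\R^{n_i+1}$ as
$$Z_i=a+Z'+Z'',$$
where $a$ is constant and $Z'$, $Z''$ have components in $\E_{[m,m/p]}$, $\E_{(m/p,\infty)}$ respectively. The field $a^T$ takes values in $\R^{n_i+1}$ and depends only on $M_i$. On that factor, \eqref{basic} gives $2a^T=(2m_i-\Delta^{M_i})(\langle u_i,a\rangle u_i)$. By admissibility, $a^T=pa+Y$, where $Y$ involves only eigenvalues of $M_i$ greater than $n_i+1$, that is eigenvalues of $M$ greater than $m/p$. From $\|a^T\|^2=(a^T,a)=p|a|^2$ we get $\|Y\|^2=p(1-p)|a|^2$. Now~\eqref{orth} reads $p|a|^2=-(Z'',Y)$, whence
$$|a|^2\leq\Big(\frac1p-1\Big)\|Z''\|^2 .$$
Therefore
$$(LZ_i,Z_i)=-m|a|^2+(LZ',Z')+(LZ'',Z'')\geq(LZ',Z')+\big((\Delta-\tfrac mp)Z'',Z''\big)\geq0 .$$
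Equality forces $Z''=0$, $a=0$ and $LZ'=0$, which proves the claim.

By~\eqref{Q2}, $Q(F)\geq0$, so the index is one. If $Q(F)=0$, then $v=0$ and $LW=LZ=0$. Hence $JW=0$, then $Df=0$, and so $f=0$. As $\E_m=U$, we obtain $F=Au$ with $\langle Au,u\rangle=0$. Conversely, such an $F$ has $f=0$, $LF=0$ and $s=0$, so it lies in the kernel by~\eqref{Q1}.
\end{proof}

\begin{remark}\label{rkfull}
The index is still one after composing $u$ with a totally geodesic inclusion of $\s^n$ in a larger sphere. Indeed, by~\eqref{Q1}, each additional component $F_j$ of $F$ only adds $B(F_j)\geq0$ to $Q$.
\end{remark}

\section{The isoparametric hypersurfaces}

Let $u:M^m\to\s^{m+1}$ be an embedded minimal hypersurface with unit normal $\nu$ and $g\geq3$ distinct constant principal curvatures. We use the following classical facts, due to Cartan, M\"unzner~\cite{Mun} and Abresch~\cite{Abr} (see~\cite{CR}).

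The principal curvatures are $\cot\theta_\alpha$, where $\theta_\alpha=\theta+\alpha\pi/g$, $0\leq\alpha<g$ and $0<\theta<\pi/g$. Their multiplicities are alternately $m_+$ and $m_-$, and $\tan^2(g\theta/2)=m_+/m_-$. Either $g=4$, or $g=3$ and $m_+=m_-\in\{1,2,4,8\}$, or $g=6$ and $m_+=m_-\in\{1,2\}$. We have $\Delta\nu=(g-1)m\nu$ and $M=-M$, and $\nu$ is odd when $g$ is even. Finally, put
$$x_t=\cos(\theta-t)\,u+\sin(\theta-t)\,\nu,\qquad I_j=\big(j\pi/g,(j+1)\pi/g\big).$$
For each integer $j$, $x_t$ defines a diffeomorphism from $I_j\times M$ onto the complement of the two focal submanifolds, which have codimension at least two. The volume element is proportional to $H(t)\,dt$ times that of $M$, where $H(t)=|\sin\frac{gt}2|^{m_+}|\cos\frac{gt}2|^{m_-}$. The set $x_t(M)$ is even and $2\pi/g$-periodic in $t$.

The eigenvalue estimate below serves only as a tool. Its method, comparison with the ambient sphere, is that of Muto~\cite{Mut} and Tang and Yan~\cite{TY}, and low-dimensional homogeneous cases were studied in~\cite{MOU}. Orthogonality to $u$ and $\nu$, weights vanishing on the focal sets and comparison with cubic harmonics are also used in~\cite{Lap}.

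\begin{proposition}\label{propiso}
The hypersurface $M$ is admissible, and no non-zero quadratic form vanishes on it.
\end{proposition}

\begin{proof}
Let $P$ be a quadratic form. Along a normal great circle, $P$ is a trigonometric polynomial of degree at most two. Such circles cover the sphere and meet $M$ in $2g>4$ points, so $P|_M=0$ implies $P=0$. Next, $\int_MP\circ x_t$ is the mean of $P$ on $x_t(M)$. Being $2\pi/g$-periodic and of degree at most two in $t$, it is constant, hence equal to the mean of $P$ on the sphere. Together with $M=-M$, this proves~(b).

Let $\Delta\varphi=\mu\varphi$, with $\|\varphi\|=1$ and $\varphi\perp\R\oplus U$. We must show that
\begin{equation}\label{goal}
\mu>\max(cm,m+2).
\end{equation}
This is clear if $\mu\geq2m$, so assume $\mu<2m$. Then $\varphi$ is also orthogonal to the components of $\nu$. For $\beta>0$, the function $|\sin gt|^\beta\varphi$ on $I_j\times M$ defines an $H^1$ function on the sphere, orthogonal to all polynomials of degree at most one. Its Rayleigh quotient is at least $\Lambda=2(m+2)$. If $\varphi\perp P\circ x_t$ for all $t$ and all quadratic forms $P$, we may take $\Lambda=3(m+3)$ instead.

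Give each $I_j$ the probability measure proportional to $|\sin gt|^{2\beta}H\,dt$, and let $\av$ denote the mean for a convex combination of these measures. On the principal space of $\cot\theta_\alpha$, $dx_t$ is multiplication by $\sin(t+\alpha\pi/g)/\sin\theta_\alpha$. Averaging the Rayleigh quotients therefore gives
\begin{equation}\label{comp}
\mu\geq\frac{\Lambda-e}K,
\end{equation}
where
$$e=\beta^2g^2\av[\cot^2gt],\qquad K=\max_\alpha\kappa_\alpha\sin^2\theta_\alpha,\qquad\kappa_\alpha=\av[\sin^{-2}(t+\alpha\pi/g)].$$
We take $\beta=\frac12$, except in the last case.

\smallskip
{\em The case $g=4$.} Put $S=\sin2t$, $C=\cos2t$ and $\sigma=m_++m_-=m/2$. Beta integrals give
$$\av[S^{-2}]=\frac{\sigma+2}{m_+},\qquad\av[C^{-2}]=\frac{\sigma+2}{m_-},\qquad e=\av[S^{-2}+C^{-2}]-4 .$$
The four functions $\sin^{-2}(t+\alpha\pi/4)$ are $2(1\pm C)/S^2$ and $2(1\pm S)/C^2$. Jensen's inequality, together with $S^{-2}C^{-2}=S^{-2}+C^{-2}$, shows that
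$$\frac{\av[|C|S^{-2}]}{\av[S^{-2}]}\geq\Big(\frac{\av[S^{-2}]}{\av[C^{-2}S^{-2}]}\Big)^{1/2}=\sqrt{\frac{m_-}\sigma}=\cos2\theta ,$$
and similarly with $S$ and $C$ exchanged. Give $I_0,\dots,I_3$ the weights $\frac14(1+a\sgn C)(1+b\sgn S)$. By these inequalities, we can choose $a,b\in[0,1]$ so that
$$\av[CS^{-2}]=\cos2\theta\,\av[S^{-2}],\qquad\av[SC^{-2}]=\sin2\theta\,\av[C^{-2}].$$
Then $\kappa_\alpha\sin^2\theta_\alpha=(\sigma+2)/\sigma$ for all $\alpha$, and~\eqref{comp} becomes
$$\mu\geq\frac m2\Big(4-\frac1{m_+}-\frac1{m_-}\Big).$$
For $m\geq8$ this is at least $4m/3$, which implies~\eqref{goal}.

If $m=4$ or $6$, one multiplicity is $1$. By the classification of Cartan and Takagi~\cite{Tak}, $M$ then consists of the points
$$z=e^{is}(x\cos\rho+iy\sin\rho)\in{\mathbb C}^k,\qquad 2k=m+2,$$
where $s\in\R$, $(x,y)$ is an orthonormal pair in $\R^k$ and $\rho\in(0,\pi/4)$ is fixed. Varying $\rho$ gives the normal geodesics. Under $SO(k)$, the quadratic forms split into three copies of the space $S^2_0$ of trace-free symmetric tensors, and the span of $|z|^2$ and of the real and imaginary parts of
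$$\textstyle\sum z_a^2=e^{2is}\cos2\rho,\qquad 2\,\mathrm{Im}(\bar z_az_b)=(x_ay_b-x_by_a)\sin2\rho .$$
These last polynomials are harmonic and satisfy $\partial_\rho^2P=-4P$. As $M$ is minimal, they restrict to eigenfunctions of eigenvalue $2(m+2)-4=2m$, so they are orthogonal to $\varphi$ for every $\rho$.

We may suppose that $\varphi$ is either orthogonal to the $S^2_0$-isotypic component of $L^2(M)$ or contained in it. In the first case $\Lambda=3(m+3)$ is allowed, and~\eqref{comp} gives $\mu\geq17/2$ for $m=4$ and $\mu\geq141/10$ for $m=6$. In the second, write $\grad\varphi=e^{is}(\xi_1+i\xi_2)$. The Casimir eigenvalue of $S^2_0$ is $2k$, so
$$2k=\int_M|\cos\rho\;x\wedge\xi_1+\sin\rho\;y\wedge\xi_2|^2\leq\int_M\big(|\xi_1|^2+|\xi_2|^2\big)=\mu .$$
Equality would force $\xi_1,\xi_2\in\mathrm{span}(x,y)$ everywhere. Then $\varphi$ would not change when one of $x,y$ moves with the other fixed. Such moves connect all orthonormal pairs, so $\varphi$ would be $SO(k)$-invariant, which is absurd. Hence $\mu>m+2>cm$.

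\smallskip
In the remaining cases $m_+=m_-$ and $\theta=\pi/2g$. We use measures symmetric about $\theta$, and only $I_0$ unless otherwise stated. Put
$$\kappa=\av[\sin^{-2}gt]=\frac{m_++2\beta}{m_++2\beta-1}.$$
Then $e=\beta^2g^2(\kappa-1)$ and $\kappa_\alpha=\kappa_{g-1-\alpha}$. Moreover $\sum\kappa_\alpha=g^2\kappa$, because $\sum\sin^{-2}(t+\alpha\pi/g)=g^2\sin^{-2}gt$.

\smallskip
{\em The case $g=3$.} For $m=6,12,24$ we have $\kappa\leq\frac32$, $e\leq\frac98$ and $1\leq\kappa_1\leq\frac43$. So $\kappa_0\leq\frac{25}4$ and $K\leq\frac{25}{16}$. Hence $\mu\geq1.28\,m+1.84$, which implies~\eqref{goal} for these three values.

For $m=3$, $M$ is the $SO(3)$-orbit of $\frac1{\sqrt2}\mathrm{diag}(1,-1,0)$ in $S^2_0$, where the standard generators of $\mathfrak{so}(3)$ give orthogonal vectors of lengths $1,1,2$. On the representation of dimension $2l+1$, the eigenvalues of $\Delta$ are thus among the numbers $l(l+1)-\frac34j^2$, $|j|\leq l$. For $l=0,1,2$, the isotropy group ${\mathbb Z}_2^2$ fixes subspaces of dimensions $1,0,2$, which account exactly for the constants and the components of $u$ and $\nu$. So $l\geq3$ and $\mu\geq21/4>5$.

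\smallskip
{\em The case $g=6$.} Let $k_\alpha$ be the value of $\kappa_\alpha$ for $I_0$ alone. Convexity of $\sin^{-2}$ and symmetry of the measure give $2\leq k_1\leq\frac83$, and clearly $1\leq k_2\leq\frac43$. Note that $\sin^2\theta_0<0.067$ and $\sin^2\theta_1=\frac12$.

Let $m=6$. We may suppose $\varphi$ odd or even. If it is odd, then $\Lambda=27$ is allowed, $e=9$ and $k_0=36-k_1-k_2\leq33$. Thus $K\leq2.211$ and $\mu>8$.

If $\varphi$ is even, we use that $M$ is the preimage of the three-dimensional example above under the Hopf map $\s^7\to\s^4(\frac12)$ (\cite{DN,Miy}). We may suppose that $\varphi$ is either constant on the fibres or of mean zero on each of them. In the first case $\mu\geq4\cdot3=12$. In the second, the vertical gradient contributes at least $\lambda_1(\R\mathrm P^3)=8$ to $\mu$, so $\mu>8$ unless the horizontal gradient vanishes. Now every non-zero combination of the three curvature forms of the Hopf connection is non-degenerate on a horizontal $4$-space, and so cannot vanish on a $3$-space. The horizontal fields of $M$ and their brackets therefore span $TM$, and the horizontal gradient of $\varphi$ cannot vanish identically.

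Finally, let $m=12$ and take $\beta=\frac13$. Then $\Lambda-e=25.6$ and $\kappa_0+\kappa_1+\kappa_2=28.8$; in particular $k_0\geq24.8$. Give $I_{-1},I_0,I_1$ the weights $\varepsilon,1-2\varepsilon,\varepsilon$, so that
$$\kappa_1=(1-2\varepsilon)k_1+\varepsilon(k_0+k_2),\qquad\kappa_2=(1-\varepsilon)k_2+\varepsilon k_1 .$$
There is $\varepsilon\in(0,\frac14)$ for which $\kappa_1=3.3$. Then $1\leq\kappa_2\leq\frac53$ and $\kappa_0\leq24.5$. As $\sin^2\theta_2<0.94$, we find $K=1.65$, and $\mu>15.5>12c>14$.
\end{proof}

\section{The index}

The previous two sections now combine.

\begin{theorem}\label{thmain}
Let $u:M\to\s^n$ be a minimal product of $r\geq1$ factors. Suppose that each factor is either the identity of a sphere of positive dimension or a compact embedded minimal isoparametric hypersurface with at least three principal curvatures. Then $\phi$ has index $1$ and nullity
$$\frac{(n+1)(n+2)}2+r-1 .$$
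\end{theorem}

\begin{proof}
All the factors are admissible, so Theorem~\ref{thcrit} applies. The constants and the skew-symmetric matrices $A$ contribute $\frac12(n+1)(n+2)$ to the nullity. Let $A=(A_{ij})$ be symmetric, in block form, with $\langle Au,u\rangle\equiv0$. Integrating against the product of a coordinate of $u_i$ and a coordinate of $u_j$ gives $A_{ij}=0$ for $i\neq j$. Each $\langle A_{ii}u_i,u_i\rangle$ is then a constant $a_i$. Since no non-zero quadratic form vanishes on a factor, $A_{ii}=a_i\mathrm{Id}$. The only remaining condition is $\sum m_ia_i=0$, which leaves $r-1$ dimensions.
\end{proof}

Taking two spheres proves the conjecture of~\cite{LO1}, and recovers Theorem~\ref{thMOR} when both are circles.

\begin{corollary}
For all $p,q\geq1$, the biharmonic map $\s^p\times\s^q\to\s^{p+q+2}$ associated with the minimal Clifford hypersurface has index $1$ and nullity $\frac12(p+q+2)(p+q+3)+1$. In particular, $\s^l(\frac12)\times\s^l(\frac12)\to\s^{2l+2}$ has index $1$ and nullity $2l^2+5l+4$.
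\end{corollary}

The minimal isoparametric hypersurfaces with $g=1$ or $2$ are the equators and the Clifford hypersurfaces. With Remark~\ref{rkfull}, we obtain:

\begin{corollary}
Every compact embedded minimal isoparametric hypersurface of a sphere yields a biharmonic map of index one.
\end{corollary}

By Example~\ref{exLaw}, the word ``isoparametric'' cannot be omitted. For two-dimensional tori there is a converse, in any codimension:

\begin{corollary}
Let $u$ be a minimal isometric immersion of a $2$-torus into $\s^n$. Then $\phi$ has index one if and only if $u$ is the Clifford embedding in a great $3$-sphere.
\end{corollary}

\begin{proof}
If the index is one, then $u$ is an immersion by first eigenfunctions, by Corollary~\ref{cornec}. El Soufi and Ilias~\cite{EI} proved that the only such immersions of a $2$-torus are the Clifford embedding in a great $\s^3$ and the equilateral embedding in a great $\s^5$. The latter is excluded by Example~\ref{exeq}. The converse follows from Theorem~\ref{thmain} and Remark~\ref{rkfull}.
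\end{proof}

We have not classified all the immersions of index one: Corollary~\ref{cornec} gives a necessary condition and Theorem~\ref{thcrit} a sufficient one. Also, the maps of Example~\ref{exflat} are not isometric, which leaves open:

\begin{question}
Does the constant $c$ of Theorem~\ref{thup} remain optimal among minimal isometric immersions?
\end{question}

\begin{thebibliography}{99}

\bibitem{Abr} U. Abresch, {\em Isoparametric hypersurfaces with four or six distinct principal curvatures}, Math. Ann. 264 (1983).

\bibitem{CR} T. E. Cecil and P. J. Ryan, {\em Geometry of hypersurfaces}, Springer, 2015.

\bibitem{CS} J. Choe and M. Soret, {\em First eigenvalue of symmetric minimal surfaces in $\s^3$}, Indiana Univ. Math. J. 58 (2009).

\bibitem{DN} J. Dorfmeister and E. Neher, {\em Isoparametric hypersurfaces, case $g=6$, $m=1$}, Comm. Algebra 13 (1985).

\bibitem{ES} J. Eells and J. H. Sampson, {\em Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964).

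\bibitem{EI} A. El Soufi and S. Ilias, {\em Riemannian manifolds admitting isometric immersions by their first eigenfunctions}, Pacific J. Math. 195 (2000).

\bibitem{Gia} M. Gianocca, {\em Note on energy index and first eigenvalue of minimal surfaces in spheres}, arXiv:2510.11811.

\bibitem{Jia} G. Y. Jiang, {\em 2-harmonic maps and their first and second variational formulas}, Chinese Ann. Math. Ser. A 7 (1986).

\bibitem{Kar} M. Karpukhin, {\em Index of minimal spheres and isoperimetric eigenvalue inequalities}, Invent. Math. 223 (2021).

\bibitem{Kus} R. Kusner, {\em Comparison surfaces for the Willmore problem}, Pacific J. Math. 138 (1989).

\bibitem{Lap} {\em Laplace eigenvalues of minimal isoparametric hypersurfaces and their Hopf quotients}, preprint, arXiv:2612.38346.

\bibitem{Law} H. B. Lawson, {\em Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970).

\bibitem{LO1} E. Loubeau and C. Oniciuc, {\em The index of biharmonic maps in spheres}, Compos. Math. 141 (2005); arXiv:math/0303160.

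\bibitem{LO2} E. Loubeau and C. Oniciuc, {\em On the biharmonic and harmonic indices of the Hopf map}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{Miy} R. Miyaoka, {\em The linear isotropy group of $G_2/SO(4)$, the Hopf fibering and isoparametric hypersurfaces}, Osaka J. Math. 30 (1993).

\bibitem{MOR1} S. Montaldo, C. Oniciuc and A. Ratto, {\em Index and nullity of proper biharmonic maps in spheres}, arXiv:1902.01621.

\bibitem{MOR2} S. Montaldo, C. Oniciuc and A. Ratto, {\em On the second variation of the biharmonic Clifford torus in $\s^4$}, arXiv:2201.10415.

\bibitem{Mun} H. F. M\"unzner, {\em Isoparametrische Hyperfl\"achen in Sph\"aren I, II}, Math. Ann. 251 (1980) and 256 (1981).

\bibitem{Mut} H. Muto, {\em The first eigenvalue of the Laplacian of an isoparametric minimal hypersurface in a unit sphere}, Math. Z. 197 (1988).

\bibitem{MOU} H. Muto, Y. Ohnita and H. Urakawa, {\em Homogeneous minimal hypersurfaces in the unit spheres and the first eigenvalues of their Laplacian}, T\^ohoku Math. J. 36 (1984).

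\bibitem{Tak} R. Takagi, {\em A class of hypersurfaces with constant principal curvatures in a sphere}, J. Differential Geom. 11 (1976).

\bibitem{TY} Z. Tang and W. Yan, {\em Isoparametric foliation and Yau conjecture on the first eigenvalue}, J. Differential Geom. 94 (2013).

\end{thebibliography}

\end{document}
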